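\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newenvironment{exmp}{\medskip\noindent{\bf Example:} }{\medskip}

\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\val}{\mathop{\rm val}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\up}[1]{\uparrow_{#1}}
\newcommand{\down}[1]{\downarrow_{#1}}

\begin{document}
\title{The Number of Turns of a Deterministic Context-Free Language Is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conversion of deterministic pushdown automata (DPDAs) into finite-turn DPDAs is studied.
For nondeterministic machines, the corresponding trade-off is known to be non-recursive in general
and exponential on bounded languages. We prove that for deterministic machines it is recursive
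without any restriction on the language. More precisely, there is an algorithm that decides whether
a given DPDA is equivalent to a finite-turn DPDA and, if so, constructs one with the least possible
number of turns. This solves a containment problem raised by Valiant in 1973. The least number of
turns is characterized by finite pumping patterns. The proof relies on an algebraic finiteness
theorem: the pushdown contents of a DPDA are covered by finitely many regular sets, within each of
which separately satisfiable inequivalences of configurations can be satisfied simultaneously.
Finally, we show that the problem becomes undecidable if the finite-turn machine is allowed to be
nondeterministic.
\end{abstract}

\section{Introduction}

A pushdown automaton (PDA) makes a \emph{turn} when it passes from pushing to popping. Ginsburg and
Spanier~\cite{gs} proved that PDAs with a bounded number of turns accept exactly the ultralinear
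languages, and that one turn corresponds to the linear languages. It is natural to ask how many turns
a given language needs, and how large a machine using so few turns has to be.

For arbitrary PDAs there is no effective answer. Malcher~\cite{malcher} showed that no recursive
function bounds the increase in size from PDAs to finite-turn PDAs, or from $k+1$ turns to $k$ turns.
Malcher and Pighizzini~\cite{mp} asked whether such \emph{non-recursive trade-offs} survive on
bounded languages. They proved that a grammar for a subset of $w_1^*\cdots w_t^*$ can be converted
into a $(t-1)$-turn PDA at exponential cost. The number $t-1$ is optimal in the worst case, although a
particular language may need fewer turns.

Besides boundedness, the classical restriction under which one hopes for recursive trade-offs is
determinism. Stearns~\cite{stearns} proved that regularity is decidable for deterministic PDAs
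(DPDAs), and Valiant~\cite{valiant75} reduced the resulting bound on the size of a finite automaton
to a double exponential. This is the case of zero turns. In his thesis~\cite{valiant73}, Valiant
raised the \emph{containment problem} for several larger families, among them the finite-turn
machines: given a DPDA, is there an equivalent finite-turn DPDA? He showed that this problem, if
decidable at all, is at least as hard as regularity. Containment was later decided for real-time
strict DPDAs~\cite{oih}. The turns made by a \emph{given machine} have also been studied, see,
e.g.,~\cite{greibach,pighizzini}. By S\'enizergues' theorem that equivalence of DPDAs is
decidable~\cite{senizergues}, an equivalent finite-turn DPDA can be found by enumeration when one
exists. What is missing is a way to recognize that none exists. To our knowledge, no such method has
been published, even for a single turn.

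In this paper we solve Valiant's problem for finite-turn machines. Our main result
(Theorem~\ref{thm:main}) states that \emph{the least number of turns with which the language of a
given DPDA can be accepted deterministically, possibly $\infty$, is computable}. Hence the trade-off
from DPDAs to finite-turn DPDAs is recursive, even if the number of turns is required to be minimal.
The algorithm is a search, and we do not obtain an explicit bound on the trade-off.

The main obstacle is that a turn may be needed only because two configurations are inequivalent, and
equivalence is not a regular property of the pushdown content. It can express, for instance, that the
content solves an instance of Post's correspondence problem. In Section~\ref{sec:irr} we show that such
coincidences are exceptional in a precise sense: all contents are covered by finitely many
\emph{irreducible} regular sets. In Section~\ref{sec:turns} this is used to construct a $k$-turn DPDA
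whenever a certain pumping pattern, called a witness of order $2k+2$, does not exist.
Section~\ref{sec:lower} proves the matching lower bound. In Section~\ref{sec:dec} we show that the
existence of witnesses of all orders has a finite certificate too, which yields the algorithm.
Finally, Section~\ref{sec:nondet} shows that the determinism of the target machine is essential.

Several ingredients come from earlier work. Lemma~\ref{lem:limit} is a form of the null-transparency
argument of Stearns and Valiant. Matrices of languages are central in~\cite{senizergues}. Pumping
factors of stable rank goes back to Jacob and Reutenauer~\cite{jacob,reutenauer}. The induction on the
rank in Section~\ref{sec:irr} is modelled on the analysis of Zariski closures of matrix semigroups
in~\cite{hopw}, and irreducible components are used to determinize weighted automata in~\cite{bs}.
Those works concern commutative coefficients, whereas our coefficients are languages. We therefore
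need one decomposition that is valid for infinitely many commutative specializations.

\section{Preliminaries and Definitions}

We use the standard notions of~\cite{hu}. A DPDA may have $\epsilon$-moves and accepts by final state.
The top of the pushdown store is written on the left, and $L(q,\alpha)$ is the language accepted from
state $q$ with content $\alpha$.

A \emph{turn} is a move that decreases the height of the store, provided that the last earlier move
changing the height increased it. A PDA is \emph{$k$-turn} if each accepted word has an accepting
computation with at most $k$ turns. A DPDA can count its turns and enter a rejecting sink instead of
making turn $k+1$. We call the result its \emph{$k$-truncation}. The usual modification that makes a
DPDA read its whole input creates no turns. So we assume that a $k$-turn DPDA reads every input and
makes at most $k$ turns on it. We let $\kappa(L)$ be the least $k$ such that a $k$-turn DPDA accepts
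$L$, and $\kappa(L)=\infty$ if there is none.

Throughout the paper, $M$ is a DPDA for $L$ with states $Q$, input alphabet $\Sigma$, and pushdown
alphabet $\Gamma$, in the following \emph{normal form}.
\begin{enumerate}
\item Each state is a \emph{reading} or a \emph{popping} state. Final states are reading states.
\item In a reading state, $M$ reads a letter, changes state, and pushes at most one symbol, without
inspecting the store.
\item In a popping state $p$, $M$ pops the top symbol $\gamma$ and enters $\delta(p,\gamma)$, without
reading.
\item $M$ starts in a reading state with an empty store, and never tries to pop from the empty store.
\end{enumerate}
This form is obtained effectively from the usual one in which $\epsilon$-moves only pop, by keeping a
bounded top part of the store in the finite control. The transformation may change the turns of the
machine, but $\kappa$ depends only on the language.

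We write $p\up{\alpha}p'$ if some input leads from $(p,\epsilon)$ to $(p',\alpha)$, and
$p\down{\alpha}p'$ if some input leads from $(p,\alpha)$ to $(p',\epsilon)$. The \emph{type}
$\tau(\alpha)$ consists of these two relations and of the partial map that sends $p$ to $p'$ if
$(p,\alpha)$ leads to $(p',\epsilon)$ without reading. The map $\tau$ is a computable morphism from
$\Gamma^*$ onto a finite monoid. We call $\alpha$ \emph{idempotent} if $\tau(\alpha^2)=\tau(\alpha)$.

\begin{lem}\label{lem:limit}
In a DPDA with $n$ states, if $i\geq(\ell+1)n$, then $L(q,\eta\alpha^i\beta)$ and
$L(q,\eta\alpha^{i+n!}\beta)$ contain the same words of length at most $\ell$. For $M$ and an
idempotent $\alpha$, the number $n!$ can be replaced by $1$.
\end{lem}
\begin{pf}
Consider the computation from the first configuration on a word of length at most $\ell$. If it never
erases $\eta\alpha^i$, the second configuration behaves identically. Otherwise, $n$ consecutive copies
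of $\alpha$ are erased without reading, so a state repeats at their boundaries. From the second
configuration, this cycle is just traversed some more times. For $M$ and an idempotent $\alpha$, the
repeated state already returns to itself after one copy.
\end{pf}

\begin{lem}\label{lem:aper}
Let $\alpha$ be idempotent and $L_j=L(q,\alpha^j\beta)$. If $L_j\neq L_{j+1}$ for infinitely many $j$,
then the sequence $(L_j)$ is not eventually periodic. If moreover $q\up{\alpha}q$, then the $L_j$ are
pairwise distinct.
\end{lem}
\begin{pf}
By Lemma~\ref{lem:limit}, the membership of each word in $L_j$ is eventually constant. So an
eventually periodic sequence would be eventually constant. If $q\up{\alpha}q$ by the input $u$, then
$L_{j+1}=u^{-1}L_j$, and any repetition makes the sequence eventually periodic.
\end{pf}

It is convenient to group moves. A \emph{scenario} is a sequence of \emph{steps} leading from the
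initial state of $M$ through a sequence of states. A step from $p$ to $p'$ is a \emph{push step} on a
word $\alpha$ with $p\up{\alpha}p'$, a \emph{pop step} on a word $\alpha$ with $p\down{\alpha}p'$, or a
\emph{neutral step} with $p\up{\epsilon}p'$. Push and pop steps are nested like brackets. Each pop
step is matched with an earlier push step on the same word, while push steps may remain unmatched.
The occurrence of $\alpha$ in a push step and in its partner is a \emph{piece}. Every \emph{instant}
before or after a step determines a configuration. Choosing an input for each step gives a computation
through these configurations. Conversely, a computation is a scenario whose pieces are single symbols.

We use three operations on scenarios. A piece can be \emph{replaced} by any word of the same type. A
piece can be \emph{split} into two, by splitting its steps. Finally, a scenario can be
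\emph{coarsened} with respect to $s$ chosen instants. To this end, regard the pieces as the edges of a
rooted tree, whose nodes are the successive contents of the store. Keep only the subtree spanned by the
root and the chosen instants. In this subtree, contract into one piece each maximal path that has no
chosen node and no branching node in its interior. Such a path is pushed, and possibly popped, during
an interval with no chosen instant inside, which becomes one step. What lies between these intervals
and the chosen instants becomes neutral steps. The result has at most $2s$ pieces and $O(s)$ steps,
and it passes through the $s$ chosen configurations in the original order.

\section{From Pushdown Contents to Irreducible Sets}\label{sec:irr}

We identify a language with its characteristic series in the ring
$R=\mathbb{Q}\langle\langle\Sigma\rangle\rangle$ of power series in noncommuting variables. With
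$\alpha\in\Gamma^*$ we associate a matrix indexed by $Q\cup\{\top\}$. Its entry $(p,p')$ is the set of
inputs on which $M$, started in $(p,\alpha)$, has an empty store for the first time in state $p'$. Its
entry $(p,\top)$ is the set of inputs accepted from $(p,\alpha)$ before the store becomes empty. Its
last row is that of the identity matrix. As a second diagonal block we add the $0/1$-matrix of
$\tau(\alpha)$ in the regular representation of the monoid of types. Let $\mu(\alpha)$ be the resulting
matrix and $m$ its dimension. By determinism, $\mu$ is a monoid morphism, and
\[
L(q,\alpha)=(\mu(\alpha)T)_q,
\]
where the column $T$ has the entries $T_p=L(p,\epsilon)$, $T_\top=1$, and $0$ elsewhere.

From now on $d$ denotes a power of two. Substitute for each letter of $\Sigma$ a $d\times d$ matrix of
independent commuting variables $\xi$. This maps $R$ into the $d\times d$ matrices over
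$\mathbb{Q}[[\xi]]$. Let $\mathbb{K}_d$ be the algebraic closure of the fraction field of
$\mathbb{Q}[[\xi]]$, and let $\mu_d(\alpha)$ be the $md\times md$ matrix over $\mathbb{K}_d$ obtained from
$\mu(\alpha)$. We need three facts.
\begin{enumerate}
\item[(a)] Distinct series have distinct images for all large $d$, since a nonzero polynomial is not an
identity of large matrices.
\item[(b)] The rank of $\mu_d(\alpha)$ is a multiple of $d$. Indeed, by Amitsur's theorem a nonzero
polynomial in generic matrices is an invertible matrix~\cite{rowen}. Looking at lowest homogeneous
parts, the same holds for every nonzero element of the image of $R$. This image is thus a domain with a
polynomial identity, so it satisfies the Ore condition~\cite{rowen}, and Gaussian elimination proves
the claim.
\item[(c)] For $d\geq d_0$, specializing the generic matrices to block diagonal matrices with equal
generic blocks turns $\mu_d(\alpha)$ into a direct sum of $d/d_0$ copies of $\mu_{d_0}(\alpha)$.
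\end{enumerate}
By (b) and (c), the rank of $\mu_d(\alpha)$ divided by $d$ is an integer in $\{1,\ldots,m\}$ that does
not decrease with $d$. Its eventual value is denoted by $\rk(\alpha)$. For a set $F$ of words,
$\rk(F)$ is the largest rank of its members. Topological terms refer to the Zariski topology. Recall
that a nonempty closed subsemigroup of a general linear group is a group.

We say that $\alpha$ \emph{fixes} $x$ if $\mu_d(\alpha x)$ and $\mu_d(x)$ have the same column space
for all large $d$. Then $\mu_d(\alpha)$ is an automorphism of this space, so every power of $\alpha$
fixes every word $\alpha^ix$. If $x$ is a prefix of $\alpha x$ and $\rk(\alpha x)=\rk(x)$, then
$\alpha$ fixes $x$. In particular, $\alpha$ always fixes $\alpha^m$.

\begin{lem}\label{lem:pump}
Let $\alpha$ fix $x$, and suppose that finitely many inequalities
$L(q_i,\eta_ix\beta_i)\neq L(q_i,\eta'_ix\beta_i)$ hold. Then, for infinitely many $j$, they all hold
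with $\alpha^jx$ in place of $x$.
\end{lem}
\begin{pf}
Take $d$ so large that all the inequalities hold after the substitution. Let $g$ be the restriction of
$\mu_d(\alpha)$ to the column space $W$ of $\mu_d(x)$. The elements $h\in\GL(W)$ for which the
inequalities hold with $h\mu_d(x)$ in place of $\mu_d(x)$ form an open set containing the identity.
For every $J\geq1$, the closure of $\{g^j\mid j\geq J\}$ is a group, so it contains the identity too.
Hence some $g^j$ with $j\geq J$ lies in the open set.
\end{pf}

\begin{lem}\label{lem:zimin}
For each $t\geq1$, every sufficiently long word over $\Gamma$ has a factor $xy_1xy_2\cdots y_tx$ with
$x\neq\epsilon$ whose rank equals $\rk(x)$.
\end{lem}
\begin{pf}
Let $\ell_0=1$ and $\ell_{i+1}=\ell_i(t\,|\Gamma|^{\ell_i}+1)$. A word of length $\ell_{i+1}$ contains
$t+1$ disjoint occurrences of some word of length $\ell_i$. Thus, in a word without the required
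factor, all factors of length $\ell_i$ have rank at most $m-i$, by induction on $i$. Such a word is
shorter than $\ell_m$.
\end{pf}

A nonempty set $F\subseteq\Gamma^*$ is \emph{irreducible} if $\mu_d(F)$ is an irreducible topological
space for all large $d$. Singletons are irreducible, and so are concatenations of irreducible sets. All
words of an irreducible set have the same type, because the second block of $\mu$ takes only finitely
many values.

\begin{lem}\label{lem:generic}
Let $F_1,\ldots,F_s$ be irreducible. Consider finitely many conditions on
$(\alpha_1,\ldots,\alpha_s)\in F_1\times\cdots\times F_s$, each of the form
$L(q,\omega)\neq L(q,\omega')$ or $\rk(\omega)\geq\rho$, where $\omega,\omega'$ are concatenations of
fixed words and of the $\alpha_i$. If each condition can be satisfied, then all can be satisfied
simultaneously.
\end{lem}
\begin{pf}
For large $d$, the substituted form of each condition defines a nonempty open subset of the irreducible
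space $\mu_d(F_1)\times\cdots\times\mu_d(F_s)$. These subsets intersect, and each substituted condition
implies the original one.
\end{pf}

\begin{lem}\label{lem:stable}
For each set $F\neq\emptyset$ there is a $t\leq2^m$ with $\rk(F^{2t})=\rk(F^t)$. If $y_1,y_2\in F^t$ and
both $y_1y_2$ and $y_2y_1$ have this rank, then $y_1y_2$ fixes $y_1$ and itself.
\end{lem}
\begin{pf}
The ranks of $F,F^2,F^4,\ldots$ form a nonincreasing sequence in $\{1,\ldots,m\}$. By Frobenius'
inequality, $\rk(y_1y_2y_1)\geq\rk(y_1y_2)+\rk(y_2y_1)-\rk(y_2)=\rk(y_1)$. So $y_1y_2$ fixes $y_1$, and
the matrices of these two words have the same column space.
\end{pf}

We now show that $\Gamma^*$ is covered by finitely many irreducible sets. An invertible matrix over a
field of characteristic zero is \emph{neat} if its eigenvalues generate a torsion-free multiplicative
group. We use two classical facts, see~\cite[Ch.~VI]{raghunathan}: the closed subgroup generated by a
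neat matrix is connected, and a finitely generated linear group in characteristic zero has a subgroup
of finite index consisting of neat matrices. This subgroup may be taken to be normal.

Let $F_1,\ldots,F_s$ be irreducible regular sets of rank at most $\rho$. Form a directed graph on
$\{1,\ldots,s\}$ with an edge $j\to l$ whenever $j\neq l$ and $\rk(F_jF_l)=\rho$. For a sequence
$\lambda=i_1\cdots i_t$ of vertices, let $F_\lambda=F_{i_1}\cdots F_{i_t}$. Paths may repeat vertices.

\begin{lem}\label{lem:cycles}
For each vertex $i$, the union of the sets $F_\lambda$, over all paths $\lambda$ from $i$ to $i$, is a
finite union of irreducible regular sets.
\end{lem}
\begin{pf}
Call $\lambda=i\,i_2\cdots i_t$ a \emph{cycle} if $\lambda i$ is a path. The set in question is the union
of $F_i$ and of the sets $F_\lambda F_i$ for all cycles $\lambda$, and we may assume that a cycle exists.
We write words in place of their matrices under $\mu_d$.

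As the graph has no loops, Lemma~\ref{lem:generic} gives words $w_j\in F_j$ with $\rk(w_jw_l)=\rho$ for
every edge $j\to l$. Choose $d_0$ such that, for $d\geq d_0$, these ranks are attained and all
$\mu_d(F_j)$ are irreducible. Let $I_j$ be the column space of $w_j$, and $I=I_i$. For every edge
$j\to l$, the matrix $w_j$ maps $I_l$ isomorphically onto $I_j$. Hence, for a cycle $\lambda$, the word
$w_\lambda=w_iw_{i_2}\cdots w_{i_t}$ restricts to an automorphism $g_\lambda$ of $I$.

\smallskip\noindent\emph{A finite quotient.}
For $d=d_0$, fix bases of the spaces $I_j$. The isomorphisms attached to the edges then generate a
finitely generated linear group. Its quotient by a neat normal subgroup of finite index gives a morphism
$\psi$ from the cycles into a finite group. The value $\psi(\lambda)$ is the product of values attached
to the edges of $\lambda i$, so each set $\psi^{-1}(\varphi)$ is regular.

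We claim that $\psi(\lambda)=1$ implies that $g_\lambda$ is neat for \emph{every} $d\geq d_0$. The
eigenvalues of $g_\lambda$ are the $\rho d$ nonzero eigenvalues of $w_\lambda$. They are integral over
$\mathbb{Q}[[\xi]]$, so the specialization in (c) extends to them, with values in $\mathbb{K}_{d_0}$. The
specialized matrix also has $\rho d$ nonzero eigenvalues, counted with multiplicity. Therefore the
eigenvalues of $g_\lambda$ are sent to eigenvalues of $g_\lambda$ at size $d_0$, and the specialization
extends to their inverses. A root of unity in the group that they generate is thus sent to $1$. In
characteristic zero, a ring morphism preserves the order of a root of unity, so this root is $1$.

\smallskip\noindent\emph{Cosets.}
Fix $d\geq d_0$. Let $X_\lambda$ be the set of those restrictions to $I$ of words in
$w_iF_{i_2}\cdots F_{i_t}$ that are invertible. It is an irreducible subset of $\GL(I)$ containing
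$g_\lambda$, and $X_\lambda X_{\lambda'}\subseteq X_{\lambda\lambda'}$. For $\varphi$ in the image of
$\psi$, let $H_\varphi$ be the closure in $\GL(I)$ of the union of the $X_\lambda$ with
$\psi(\lambda)=\varphi$. Then $H_\varphi H_{\varphi'}\subseteq H_{\varphi\varphi'}$, so $H_1$ is a group.
If $\psi(\lambda)=1$, then the neat element $g_\lambda$ lies in the identity component of $H_1$, and so
does all of $X_\lambda$. Hence $H_1$ is irreducible. If $\psi(\lambda)=\varphi$ and
$\psi(\lambda')=\varphi^{-1}$, then
$H_1g_\lambda\subseteq H_\varphi\subseteq H_1g_{\lambda'}^{-1}=H_1g_\lambda$. Thus $H_\varphi$ is
irreducible as well.

\smallskip\noindent\emph{The decomposition.}
Let $E_\varphi$ be the union of the sets $F_\lambda F_i$ with $\psi(\lambda)=\varphi$. It is regular and
does not depend on $d$. Fix a cycle $\nu$ with $\psi(\nu)=1$ and write $w_\nu=w_ia$. It suffices to show
that $\mu_d(E_\varphi)$ has the same closure as the irreducible set
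\[
Z=\{x_1\,a\,h\,w_i\,a\,x_2\mid x_1,x_2\in F_i,\ h\in H_\varphi\}.
\]
For $h\in X_\lambda$, the displayed matrix is that of a word in $F_{\nu\lambda\nu}F_i$. So $Z$ is
contained in the closure of $\mu_d(E_\varphi)$.

Conversely, let $\psi(\lambda)=\varphi$, and let $x_1,x_2\in F_i$ and $y\in F_{i_2}\cdots F_{i_t}$.
Denote by $h_1,h_2,h_0$ the restrictions to $I$ of $w_iax_1a$, $w_iax_2a$, and $w_iax_1yx_2a$. They are
invertible for $x_1=x_2=w_i$ and $y=w_{i_2}\cdots w_{i_t}$, and hence for a dense set of triples. For
these triples, $h_1,h_2\in H_1$ and $h_0\in H_\varphi$. Since $x_1$ and $x_2$ have rank at most
$\dim I$, the invertibility of $h_1$ and $h_2$ gives
\[
x_1=x_1a\,h_1^{-1}\,w_iax_1,\qquad x_2=x_2a\,h_2^{-1}\,w_iax_2 .
\]
Therefore $x_1yx_2=x_1a\,(h_1^{-1}h_0h_2^{-1})\,w_iax_2$, which belongs to $Z$.
\end{pf}

\begin{thm}\label{thm:cover}
The set $\Gamma^*$ is a finite union of irreducible regular sets.
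\end{thm}
\begin{pf}
We show by induction on $\rho$ that, if $F_1,\ldots,F_s$ are irreducible regular sets of rank at most
$\rho$, then $(F_1\cup\cdots\cup F_s)^*$ is covered by finitely many irreducible regular sets. The
theorem is the case where the $F_j$ are the singletons of $\Gamma$. For $\rho=0$ we have $s=0$, and
there is nothing to prove.

List every set twice, so that only index sequences without equal neighbors have to be considered. Each
path is a concatenation of at most $s$ paths that begin and end in the same vertex. By
Lemma~\ref{lem:cycles}, there is a finite family $\mathcal{E}$ of irreducible regular sets covering
$\epsilon$ and all $F_\lambda$ with $\lambda$ a path. Now read an index sequence from the left, and cut it
after the first pair $jl$ that is not an edge. Repeating this shows that $(F_1\cup\cdots\cup F_s)^*$ is
contained in
\[
\Big(\bigcup EF_jF_l\Big)^{*}\,\Big(\bigcup_{E\in\mathcal{E}}E\Big),
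\]
where the first union is over $E\in\mathcal{E}$ and the pairs $j\neq l$ that are not edges. The sets
$EF_jF_l$ are irreducible and regular, and have rank less than $\rho$. The induction hypothesis
applies to them.
\end{pf}

We fix such a cover $\mathcal{C}$, to which we add the singletons of $\Gamma$, and call its members
\emph{classes}. We never need to compute it.

\section{Reducing the Number of Turns}\label{sec:turns}

A \emph{mark} in a scenario is a push or pop step from a state $q$ to itself on a piece $\alpha^m$, where
$\alpha$ is idempotent and $q\up{\alpha}q$ or $q\down{\alpha}q$, respectively. The mark is \emph{valid
over} $\beta$ if
\[
L(q,\alpha^m\beta)\neq L(q,\alpha^{m+1}\beta).
\]
A \emph{witness of order $r$} is a scenario with $r$ marks on distinct pieces, alternately push and pop
steps and beginning with a push step, each valid over the content beneath its piece. Witnesses can be
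recursively enumerated, because an inequality is confirmed by a separating word.

\begin{exmp}
Consider the words $a^nx^{i_1}b\cdots x^{i_s}b\,x^iy^i$ with $i\geq1$. A natural DPDA for them pushes each
block of $x$'s and erases it on the next $b$, making arbitrarily many turns. One turn is enough, because
a separator can be pushed instead. Now add the requirement $s\leq n$. Pushing $x$'s gives valid push
marks, and matching $b$'s against $a$'s gives valid pop marks. These can alternate arbitrarily often, so
there are witnesses of all orders. Yet a nondeterministic PDA accepts this language with two turns.
\end{exmp}

In this section we fix $k\geq0$, put $r=2k+2$, and build a $k$-turn DPDA under the assumption that there
is no witness of order $r$. We first choose some constants. Let $\ell_1$ be so large that the following
holds.
\begin{itemize}
\item[(A)] If states are attached to the boundaries between the symbols of a word of length $\ell_1$,
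including both ends, then the word has a factor $\alpha x$ such that $\alpha\neq\epsilon$ is idempotent,
fixes $x$, and has the same state at both ends.
\end{itemize}
To see that $\ell_1$ exists, apply Lemma~\ref{lem:zimin} with a large $t$. Color each pair of occurrences
of $x$ by the states at their beginnings and the type of the word between these beginnings. A
monochromatic triple, given by Ramsey's theorem, yields $\alpha$. Again by Ramsey's theorem, there is an
$\ell_2$ with the following property.
\begin{itemize}
\item[(B)] Given $\ell_2+1$ positions in a word, with states attached, there are $2^{m+1}+1$ of them that
have the same state and such that the factors between any two belong to one class $C$.
\end{itemize}
The words of such a class $C$ are idempotent. We put
\[
b_1=r\ell_1,\qquad b_2=(rb_1+2r+1)(\ell_2+1),\qquad b_3=2r(b_2+1).
\]

Two configurations $(q,\alpha\beta)$ and $(q,\beta)$ with $\alpha\neq\epsilon$ are \emph{twins} if there
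are classes $C_1,\ldots,C_t$, with $t\leq b_3$, and an $s\leq t$ such that $\alpha\in C_1\cdots C_s$,
$\beta\in C_{s+1}\cdots C_t$, and
\[
L(q,\alpha'\beta')=L(q,\beta')\quad\mbox{for all }\alpha'\in C_1\cdots C_s,\ \beta'\in C_{s+1}\cdots C_t.
\]
Twins accept the same language. Unlike equivalence, being twins depends only on $q$ and on the images of
$\alpha$ and $\beta$ in a finite monoid.

Next we define two kinds of \emph{events} in a computation. An event is a sequence of instants
$t_0<t_1<\cdots<t_b$, no two of whose configurations are twins. Let $\beta_i$ be the content at $t_i$.
\begin{itemize}
\item In an \emph{ascent}, $b=b_1$, each $\beta_{i+1}$ is one symbol longer than $\beta_i$, and no symbol
of $\beta_i$ is popped between $t_i$ and $t_b$.
\item In a \emph{descent}, $b=b_2$, each $\beta_{i+1}$ is shorter than $\beta_i$, and no symbol of
$\beta_i$ is popped between $t_0$ and $t_i$.
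\end{itemize}
A computation from the initial configuration has \emph{order $j$} if it contains $j$ events, one after
the other, which are alternately ascents and descents and begin with an ascent.

\begin{lem}\label{lem:events}
If some computation has order $r$, then there is a witness of order $r$.
\end{lem}
\begin{pf}
Regard the computation as a scenario. In its tree, each event occupies a path, which leads from its
shortest to its longest content. The paths of different ascents have no common edge, and the same holds
for descents. The subtree spanned by all events has fewer than $r$ branching nodes. Hence each ascent has
a subpath of length $\ell_1$ with no branching node in its interior. In a descent, at most $rb_1+2r$ of
the gaps between consecutive instants contain an edge of an ascent or touch a branching node. So there
are $\ell_2$ consecutive gaps that do neither. Shorten all events accordingly. Their paths are now
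pairwise edge-disjoint and have no branching in their interior.

In each ascent choose a factor $\alpha x$ by (A). In each descent choose a class $C$ by (B), and let
$\alpha$ be the concatenation of $2t$ consecutive factors from $C$, with $t$ as in Lemma~\ref{lem:stable}
for $C$. In both cases $\alpha$ is idempotent. It lies between two configurations $(q,\alpha\beta)$ and
$(q,\beta)$ of the event, and $q\up{\alpha}q$ or $q\down{\alpha}q$, respectively.

Coarsen the scenario with respect to all instants of the ascents and the $2t+1$ selected instants of each
descent. There remain at most $b_3$ pieces. Assign to each piece a class containing it: a singleton for
the pieces of an ascent, and $C$ for the $2t$ pieces of a descent. We let the pieces vary in their
classes. Since the two configurations of an event are not twins, the inequality
\begin{equation}\label{eq:basic}
L(q,\alpha\beta)\neq L(q,\beta)
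\end{equation}
can be satisfied. In a descent, write $\alpha=y_1y_2$ with $y_1,y_2\in C^t$. Each of the conditions
$\rk(y_1y_2)\geq\rk(C^t)$ and $\rk(y_2y_1)\geq\rk(C^t)$ can be satisfied too. By Lemma~\ref{lem:generic},
we can replace the pieces so that all these conditions hold, for all events at once. Now the word
$\alpha$ of each descent fixes itself, by Lemma~\ref{lem:stable}. The words $\alpha x$ of the ascents are
unchanged. After a further coarsening, each $\alpha$ is a single piece, which its event pushes or pops in
one step from $q$ to $q$.

We turn these steps into marks, one at a time. Consider one of them and put $L_j=L(q,\alpha^j\beta)$, so
that $L_0\neq L_1$. We claim that
\begin{equation}\label{eq:mark}
L_{cm+1}\neq L_{cm+c+1}\quad\mbox{for all large }c.
\end{equation}
For an ascent, $\beta$ begins with $x$. Lemma~\ref{lem:pump} gives $L_j\neq L_{j+1}$ for infinitely many
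$j$, and by Lemma~\ref{lem:aper} the $L_j$ are pairwise distinct. For a descent, there is an input $v$
with $v^{-1}L_{j+1}=L_j$ for all $j$. Equality in~(\ref{eq:mark}) would give $L_c=L_0$ and $L_{c+1}=L_1$.
For large $c$ this contradicts Lemma~\ref{lem:limit}, applied to a word separating $L_0$ and $L_1$.

The word $\alpha^m$ fixes $\alpha x$ in the case of an ascent, and $\alpha$ in the case of a descent. By
Lemma~\ref{lem:pump}, there are infinitely many $c$ such that replacing the piece $\alpha$ by
$\alpha^{cm+1}$ preserves the inequalities of all other events. These are the
inequalities~(\ref{eq:basic}) for the events not yet treated, and the validity of the marks already
created. Take such a $c$ satisfying~(\ref{eq:mark}), and split the new piece into $(\alpha^c)^m$ on top of
$\alpha$. The step on the upper piece is a valid mark. The factors $\alpha x$ of the other ascents remain
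intact, since the paths are disjoint.
\end{pf}

\begin{lem}\label{lem:sim}
If no computation has order $r=2k+2$, then a $k$-turn DPDA accepts $L$.
\end{lem}
\begin{pf}
The \emph{level} of a reachable configuration is the largest order of a computation leading to it.
Levels lie in $\{0,\ldots,2k+1\}$ and do not decrease along computations.

The configurations of level at least $j$ form a regular set. Indeed, a nondeterministic PDA can simulate
$M$ while guessing and verifying $j$ events. To test for twins, it stores with each symbol the image of
the content beneath it in a finite monoid. It also remembers the states of the current event and the
images of the words between its instants. The reachable configurations of a PDA form a regular
set~\cite{buechi}. Thus, by annotating its symbols in the same way, $M$ can always know its level.

\smallskip\noindent\emph{Shortcuts.}
We modify $M$ as follows. Suppose that it arrives at a configuration $(q,\alpha\beta)$ of odd level, with
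$q$ a reading state, such that $(q,\beta)$ is a twin of it and $q\down{\alpha}q$. Then it does not read.
Instead it pops the shortest such $\alpha$, and applies the same test again. With the annotations, this
gives a DPDA $M'$ in normal form accepting $L$. Since $q\down{\alpha}q$, each shortcut can be expanded
into a computation of $M$ that leaves $\beta$ untouched.

A \emph{round} of $M'$ consists of a reading move and the popping moves that follow it. The level of a
round is that of its first configuration. We claim:
\begin{itemize}
\item[($*$)] In a sequence of consecutive rounds of the same odd level, at most $b_2+1$ rounds pop a
symbol that was in the store at the beginning of the sequence.
\end{itemize}
Otherwise, consider the configurations at the ends of the first $b_2+1$ such rounds. They all have the
given level. If two of them, $(q,\alpha\beta)$ and $(q,\beta)$, were twins, then $q\down{\alpha}q$, and
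$M'$ would have taken a shortcut at the first one. So they form a descent in the expanded computation.
Then the last of them has a higher level than the first, a contradiction.

\smallskip\noindent\emph{The store of the new machine.}
We simulate $M'$ by a DPDA $N$ that postpones pop operations. The store of $N$ contains symbols $\gamma$ of
$M'$ and popping states $p$ of $M'$, the latter being called \emph{requests}. A content $\omega$ of $N$
represents the content $\val(\omega)$ of $M'$, where $\val(\epsilon)=\epsilon$,
$\val(\gamma\omega)=\gamma\val(\omega)$, and $\val(p\omega)$ is what remains of $\val(\omega)$ when $M'$
pops from it, starting in $p$, until it reaches a reading state.

To \emph{expose} the top symbol of $\val(\omega)$, $N$ pops from $\omega$ and holds a list of requests in
its finite control. A popped request is appended to the list. A popped symbol $\gamma$ of $M'$ is handed
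to the last request $p$ of the list. This request is replaced by the successor state of $(p,\gamma)$, and
is deleted if that is a reading state. When the list is empty and a symbol of $M'$ is on top, this is
the required symbol.

\smallskip\noindent\emph{Rounds of odd level.}
Here $N$ only pushes. It pushes the symbol pushed by $M'$, if any. If $M'$ then enters a popping state
$p$, it pushes the request $p$.

No other requests are ever created, and we can now bound the list. Suppose that the remaining store
during an exposure is $\omega'$. Every request in the list was issued after $\omega'$ had been written,
and its round pops at least one symbol of $\val(\omega')$. There are $k+1$ odd levels, so by ($*$) the
list has length at most $h=(k+1)(b_2+1)$.

After pushing $p$, the machine $N$ has to know in which reading state the round ends. For this purpose it
stores a table with every entry of its store. For each list of length at most $h$, the table gives the
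reading state into which the first request turns if an exposure is started at this entry with this list.
The value is undefined if the bound $h$ would be exceeded. The table of a new entry is determined by that
entry and the table beneath it. By the preceding bound, the value needed is always defined.

\smallskip\noindent\emph{Rounds of even level $j$.}
Here $N$ only pops. The symbols pushed by $M'$ in these rounds are kept in a buffer in the finite control.
Each of them is stored with the state entered when it was pushed, and so determines a configuration. To
simulate a pop, $N$ removes the top symbol of the buffer. If the buffer is empty, it exposes and pops the
top symbol of $\val(\omega)$.

Suppose that a push leads to a configuration of level $j$ which is a twin of the configuration of a lower
symbol in the buffer. Then $N$ returns to that configuration, by shortening the buffer. This changes
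neither the level nor the language accepted from the current configuration. Consequently, as long as the
level is $j$, no two buffered configurations are twins, and each is reachable from the preceding one
without popping its content. If there were $b_1+1$ of them, they would form an ascent, and the last would
have a level greater than $j$. So a buffer of length $b_1+1$ suffices. When a round ends at a level
greater than $j$, the buffer is written onto the store.

\smallskip
The machine $N$ enters a final state whenever the simulated machine is in a final state, so it accepts
$L$. Label each of its pushes and pops by the level of the current round, except that writing the buffer
at the end of level $j$ is labeled $j+1$. The labels do not decrease and are at most $2k+1$. Pushes have
odd labels and pops have even labels. Hence $N$ makes at most $k$ turns.
\end{pf}

Lemmas~\ref{lem:events} and~\ref{lem:sim} give the upper bound.

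\begin{thm}\label{thm:upper}
If $M$ has no witness of order $2k+2$, then $\kappa(L)\leq k$.
\end{thm}

\section{Lower Bounds}\label{sec:lower}

We now show that a witness for $M$ forces turns in \emph{every} DPDA accepting $L$. Let $N$ be such a DPDA,
which reads all its inputs, and let $n$ be the product of its numbers of states and pushdown symbols.
We denote by $N(x)$ its configuration immediately after it has read $x$. The language accepted from
$N(x)$ is $x^{-1}L$.

\begin{lem}\label{lem:force}
Let $\alpha$ be idempotent and $L(q,\alpha^m\beta)\neq L(q,\alpha^{m+1}\beta)$.
\begin{enumerate}
\item Let $q\up{\alpha}q$ by the input $u$, and let $x$ lead $M$ to $(q,\beta)$. For all large $j$, the
machine $N$ increases its height somewhere between $N(x)$ and $N(xu^j)$.
\item Let $q\down{\alpha}q$ by the input $v$. For all large $j$, and for every $x$ that leads $M$ to
$(q,\alpha^j\beta)$, the machine $N$ decreases its height somewhere between $N(x)$ and $N(xv^j)$.
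\end{enumerate}
\end{lem}
\begin{pf}
Put $L_j=L(q,\alpha^j\beta)$. As $\alpha$ fixes $\alpha^m$, Lemma~\ref{lem:pump} gives $L_j\neq L_{j+1}$
for infinitely many $j$. So Lemma~\ref{lem:aper} applies.

(1) The configurations $N(xu^t)$ accept the pairwise distinct languages $L_t$. Without increasing its
height, $N$ can reach from $N(x)$ only finitely many configurations.

(2) Let $c=(n!)^2$. Since $(L_j)$ is not eventually periodic, there are an $s$ and a word $z$ that
separates $L_s$ and $L_{s+c}$. They do not depend on $j$ or $x$. Suppose that $N$ never decreases its height
between $N(x)$ and $N(xv^j)$. Then its behavior on each copy of $v$ depends only on the state and the top
symbol at the beginning of that copy. These repeat, after at most $n$ copies, with a period $c_0\leq n$.
Let $t=j-s-c$, with $j$ large. We obtain
\[
N(xv^t)=(p,Y\eta^i\sigma),\qquad N(xv^{t+c})=(p,Y\eta^{i+c/c_0}\sigma),
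\]
for some state $p$, symbol $Y$, words $\eta,\sigma$, and $i\geq(t-2n)/n$. The number $c/c_0$ is a multiple
of $n!$. By Lemma~\ref{lem:limit}, the two configurations agree on $z$ as soon as $j$ exceeds a bound that
depends only on $n$, $s$, and $|z|$. But they accept $L_{s+c}$ and $L_s$, a contradiction.
\end{pf}

\begin{thm}\label{thm:lower}
If $M$ has a witness of order $2k$, then $\kappa(L)\geq k$.
\end{thm}
\begin{pf}
We go through the pieces of the witness in the order in which they are pushed, and fix inputs for the
steps as we proceed. When we come to a marked piece $\alpha^m$, the content $\beta$ beneath it and the
input preceding its push step are already fixed. We replace the piece by $\alpha^j$. By
Lemma~\ref{lem:pump}, there are infinitely many $j$ for which all marks on later pieces remain valid. Among
them we choose one that is large enough for Lemma~\ref{lem:force}, and use $u^j$ or $v^j$ as the input of
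the marked step. In the second case, the threshold does not depend on the input preceding the pop step, so
later choices do not affect it.

On the resulting input, $N$ increases its height during each marked push step and decreases it during each
marked pop step. These steps alternate, so $N$ makes at least $k$ turns.
\end{pf}

\begin{cor}\label{cor:char}
$\kappa(L)\geq k$ if and only if $M$ has a witness of order $2k$.
\end{cor}

\section{Unboundedly Many Turns}\label{sec:dec}

Corollary~\ref{cor:char} gives finite certificates for the statements $\kappa(L)\geq k$. It remains to find
one for $\kappa(L)=\infty$. A \emph{cyclic witness} is a scenario of the form $SU$ or $SUS'V$ with the
following properties.
\begin{enumerate}
\item The part $U$ leads from a state to itself and pops no piece pushed before it. Let $\beta$ be the
content after $S$, and $A\beta$ the content after $U$.
\item In the second form, all push and pop steps of $S'$ are matched within $S'$. The part $V$ leads from a
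state to itself, pops the pieces left by $U$ and no earlier ones, and leaves no new piece.
\item There are a push mark and a pop mark, both in $U$ in the first form, and both in $V$ in the second.
If $\eta\beta$ is the content beneath the piece of one of these marks, then this mark is valid over
$\eta A^i\beta$ for some $i\geq m$.
\end{enumerate}
Cyclic witnesses can be recursively enumerated.

\begin{lem}\label{lem:cyclic}
$M$ has witnesses of all orders if and only if it has a cyclic witness.
\end{lem}
\begin{pf}
Given a cyclic witness, consider the scenarios $SU^j$ or $SU^jS'V^j$. The copies of a mark lie over the
contents $\eta A^i\beta$ with $0\leq i<j$. Since $A$ fixes $A^i$ for $i\geq m$, Lemma~\ref{lem:pump} shows
that each of the two marks is valid for infinitely many $i$. For large $j$ we can therefore select
arbitrarily many alternating valid marks, all from different copies.

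Conversely, take a witness of very large order. The \emph{depth} of an instant is the number of pieces
present. Starting with the whole scenario, repeat the following operation. Choose an instant of least depth
in the current interval, and keep the side containing more marks. From this side, discard the stretch that
extends from the chosen instant to just beyond the two nearest marks. The number of marks is roughly halved
each time, so we can choose as many instants as we wish. At least half of them lie on the same side of the
final interval. This gives many instants $t_0<\cdots<t_s$, with a push mark and a pop mark between any two,
such that one of the following holds.
\begin{enumerate}
\item[(i)] For each $i$, no piece present at $t_i$ is popped between $t_i$ and $t_s$.
\item[(ii)] For each $i$, all pieces present at $t_i$ have been present since $t_0$.
\end{enumerate}
With two of these instants we associate a \emph{block}. In case (i), it is the part $U$ of the scenario
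between them. In case (ii), let $t^*$ be the instant just after the push of the top piece present at $t$, or
the beginning if there is no such piece. The block of $t_i<t_j$ is then the pair $(U,V)$, where $U$ extends
from $t_j^*$ to $t_i^*$ and $V$ from $t_i$ to $t_j$. In both cases, the \emph{word} of a block is the word
left on the store by $U$.

In each block, retain one push mark and one pop mark, both in $U$ in case (i) and both in $V$ in case (ii).
Coarsen the block with respect to the ends of its parts and of the two marked steps. It then has a bounded
number of steps. Its \emph{shape} records the kinds and states of the steps, the positions of the marks, a
class containing each unmarked piece, and a class containing $\alpha$ for each marked piece $\alpha^m$. There
are only finitely many shapes. By Ramsey's theorem, we may assume that we have $2^{m+1}$ consecutive blocks
of the same shape. In particular, their parts lead from a state to itself.

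Every choice of words from the classes of this shape gives a block with the same marks. Let $F$ be the set of
the words of all these blocks, and take $t$ as in Lemma~\ref{lem:stable}. Consider $2t$ consecutive blocks,
with words $A_1,\ldots,A_{2t}$ numbered from the bottom of the store, lying over a content $\beta$. Put
$y_1=A_t\cdots A_1$ and $y_2=A_{2t}\cdots A_{t+1}$. Each of the two marks of the topmost block is valid over a
content of the form $\eta'y_1\beta$.

Now let the words of the $2t$ blocks vary independently in their classes. The validity of the two marks can be
satisfied, and so can each of the conditions $\rk(y_1y_2)\geq\rk(F^t)$ and $\rk(y_2y_1)\geq\rk(F^t)$. By
Lemma~\ref{lem:generic}, all four hold for some choice. Then $y_1y_2$ fixes $y_1$. With $A=y_2y_1$ we have
\[
\eta'y_1A^i\beta=\eta'(y_1y_2)^iy_1\beta ,
\]
so by Lemma~\ref{lem:pump} the two marks are valid over these contents for some $i\geq m$. The $2t$ blocks
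together form the parts $U$ and, in case (ii), $V$ of a cyclic witness. The parts $S$ and $S'$ are taken from
the original scenario.
\end{pf}

We are now ready to prove the main result.

\begin{thm}\label{thm:main}
There is an algorithm that, given a DPDA accepting a language $L$, computes
$\kappa(L)\in\mathbb{N}\cup\{\infty\}$. If $\kappa(L)$ is finite, it also constructs a $\kappa(L)$-turn DPDA
for $L$.
\end{thm}
\begin{pf}
Convert the given machine into a DPDA $M$ in normal form, and run two searches in parallel. The first looks for
a cyclic witness. The second looks for a number $k$, a witness of order $2k$, and a DPDA whose $k$-truncation is
equivalent to $M$. Equivalence is tested by S\'enizergues' algorithm~\cite{senizergues}. By
Corollary~\ref{cor:char} and Lemma~\ref{lem:cyclic}, the first search succeeds if and only if
$\kappa(L)=\infty$. By Corollary~\ref{cor:char}, the second succeeds if and only if $\kappa(L)$ is finite, and
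then $k=\kappa(L)$.
\end{pf}

\begin{cor}
It is decidable whether a DPDA is equivalent to a finite-turn DPDA. Given $k$, it is also decidable whether it is
equivalent to a $k$-turn DPDA.
\end{cor}

Measure the size of a machine by the length of its description. Running the algorithm on the finitely many DPDAs
of each size, we obtain the following.

\begin{cor}
There is a recursive function $f$ such that every DPDA of size $n$ that is equivalent to a finite-turn DPDA has an
equivalent DPDA of size at most $f(n)$ with the least possible number of turns. In particular, the trade-offs from
DPDAs to finite-turn DPDAs, and from $(k+1)$-turn to $k$-turn DPDAs, are recursive.
\end{cor}

\section{Nondeterministic Finite-Turn PDAs}\label{sec:nondet}

The example in Section~\ref{sec:turns} shows that guessing can save unboundedly many turns, even for a
deterministic language. A nondeterministic machine can exploit inclusions between languages, whereas our witnesses
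involve only equalities. A short reduction shows that this destroys decidability.

\begin{thm}
It is undecidable whether the language of a given DPDA is linear, and whether it is ultralinear.
\end{thm}
\begin{pf}
Let $g,h:\Delta^*\to\{0,1\}^*$ be an instance of Post's correspondence problem, and let $a,b,\#,\$$ be new letters.
Call a factor $a^ib^j\#$ \emph{balanced} if $i=j$. Let $L$ consist of the words $uz\$w$ with $u\in\Delta^+$,
$z\in(a^+b^+\#)^*$, and $w\in\{0,1\}^*$ such that either all blocks $a^+b^+\#$ of $z$ are balanced and $w=g(u)^R$, or
some block is unbalanced and $w\neq h(u)^R$. A DPDA accepts $L$ by pushing $u$, checking the blocks on top of it, and
then comparing $w$ with $u$ in the appropriate way.

If the instance has no solution, then $w=g(u)^R$ implies $w\neq h(u)^R$. Hence $L$ consists of the words in which
$w=g(u)^R$, whatever $z$ is, together with those in which some block is unbalanced and $w\neq h(u)^R$. A one-turn PDA
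accepts this language, by guessing the case and the unbalanced block.

If $u$ is a solution and $w=g(u)^R$, then $uz\$w\in L$ if and only if all blocks of $z$ are balanced. For every $t\geq2$, a
rational transduction therefore maps $L$ onto
\[
\{a_1^{2+n_1}a_2^{n_1+n_2}\cdots a_{t-1}^{n_{t-2}+n_{t-1}}a_t^{n_{t-1}}\mid n_1,\ldots,n_{t-1}\geq1\}.
\]
Rational transductions do not increase the number of turns of a PDA, while the number of turns needed for these
languages is unbounded in $t$~\cite[Section~5]{mp}. So $L$ is not ultralinear.
\end{pf}

\section{Conclusion}

We have shown that the least number of turns of a deterministic context-free language can be computed, and that it is
determined by alternating pumping patterns in any DPDA for the language. For the conversion into finite-turn machines,
determinism thus has the effect that boundedness was known to have: it replaces a non-recursive trade-off by a recursive
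one. If only the given machine is deterministic, the existence of a finite-turn equivalent is undecidable.

The size of the trade-off remains open. It is at least doubly exponential, as this already holds for regular
languages~\cite{mf,valiant75}. An explicit upper bound along the lines of our proof would require a quantitative version
of Theorem~\ref{thm:cover}.

\end{document}
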